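\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{propo}[theo]{Proposition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\F}{\boldsymbol{F}}
\newcommand{\I}{\boldsymbol{I}}
\newcommand{\N}{\boldsymbol{N}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title{Distance-regularity from large girth:\\ a lower threshold, and graphs that are not regular}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abiad, Van Dam, and Fiol showed that a connected regular graph with $d+1$ distinct eigenvalues and girth $g\ge 2d-1$ is distance-regular. We strengthen this in two directions. First, the coefficient $2$ can be lowered, independently of the valency: if $g>(29d+41)/15$, then the graph is a cycle. Second, regularity need not be assumed: for $d\ge4$, every connected graph with finite girth $g\ge 2d-1$ is distance-regular or the incidence graph of a generalized polygon. In the second result, neither the bound on $d$ nor the bound on $g$ can be relaxed.
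\end{abstract}

{\small\noindent{\em Mathematics Subject Classifications:} 05E30, 05C50.}

\section{Introduction}

A graph with $d+1$ distinct eigenvalues that contains a cycle has girth at most $2d+1$, and graphs that come close to this bound tend to be highly structured. The following result of Abiad, Van Dam, and Fiol \cite[Theorem 4.4]{adf} makes this precise. Earlier versions, such as that of Brouwer and Haemers \cite{bh}, required the graph to be cospectral with a distance-regular graph.

\begin{theo}\label{known}
Let $G$ be a connected regular graph with $d+1$ distinct eigenvalues and girth $g$. Then $G$ is distance-regular in each of the following cases:
\begin{itemize}
\item[$(i)$] $g\ge 2d-1$,
\item[$(ii)$] $G$ is bipartite and $g\ge 2d-2$.
\end{itemize}
\end{theo}

Case $(i)$ was extended to regular uniform hypergraphs by Cioab\u{a}, Koolen, Mimura, Nozaki, and Okuda \cite{ckmno}. Lato \cite{lato} extended $(ii)$ to semiregular bipartite graphs of diameter $d$, with distance-biregularity as the conclusion. Some of the resulting families have bounded diameter. For valency at least three, Damerell and Georgiacodis \cite{dg} proved that $g\ge 2d$ implies $d\le 6$, and Cioab\u{a}, Koolen, and Nozaki \cite{ckn} proved that $d\le14$ in case $(ii)$. Fuglister \cite{fug} bounded the diameter of generalized Moore geometries. All these results assume that
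\begin{itemize}
\item the girth is at least $2d-2$, and
\item the graph is regular or semiregular.
\end{itemize}

We remove each of these assumptions in turn. Theorem \ref{linear} shows that a regular graph with
$$g>\frac{29d+41}{15}$$
is distance-regular, and in fact a cycle. This goes beyond Theorem \ref{known}$(i)$ as soon as $d\ge72$, by a margin that grows linearly with $d$. Equivalently, $g\le(29d+41)/15$ for every regular graph of valency at least three. Theorem \ref{noreg} shows that for $d\ge4$, the only non-regular graphs with finite girth $g\ge 2d-1$ are incidence graphs of generalized polygons. Examples show that the two assumptions cannot be removed simultaneously.

The first result belongs to the line of work that began with Feit and Higman \cite{fh}. As in \cite{fug,ckn}, we substitute $x=qz+1/z$ in the minimal polynomial, use that multiplicities are rational, and reduce modulo a prime. Those papers work with a known intersection array, whereas here there is none and the number of free parameters grows with $d$. The new ingredient is a linear bound for lacunary polynomials over a $2$-adic field (Proposition \ref{adic}). The second result is the analogue for the girth of the removal of regularity from the odd-girth theorem by Lee and Weng \cite{lw} and Van Dam and Fiol \cite{df}, and it too relies on the Perron vector. A related fact is that Terwilliger's $(s,c,a,k)$-graphs are regular or semiregular (see \cite{ter,chen}), but there some intersection numbers are assumed to be well-defined.

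Section \ref{prelim} fixes the notation and counts walks. Section \ref{poly} contains the results on polynomials, and the characterizations are proved in Section \ref{main}.

\section{Preliminaries}\label{prelim}

All graphs are finite, simple, and connected. We refer to \cite{bcn} for distance-regular graphs and generalized polygons. The valency of a vertex $u$ is denoted by $k(u)$. If the adjacency matrix $\A$ of $G$ has distinct eigenvalues $\lambda_0>\cdots>\lambda_d$, then $G$ has diameter at most $d$. Since $\lambda_0$ is simple, the polynomial $H(x)=\prod_{i=1}^d(x-\lambda_i)$ satisfies
\begin{equation}\label{perron}
H(\A)=\w\w^{\top}
\end{equation}
for a positive eigenvector $\w$ of $\lambda_0$. We call its entry $w(u)$ the {\em weight} of $u$. A walk is {\em non-backtracking} if it never returns immediately along the edge it has just used.

\begin{lema}\label{walks}
Let $u_0u_1\ldots u_j$ be a path in a graph of girth $g$, and let $i+j<g$. Then $(\A^i)_{u_0u_j}$ equals $0$ if $i<j$ or $i-j$ is odd, equals $1$ if $i=j$, and equals $k(u_0)+\cdots+k(u_j)-j$ if $i=j+2$.
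\end{lema}

\begin{proof}
The union of two different non-backtracking walks with the same ends contains a cycle. Hence every walk of length $i$ from $u_0$ to $u_j$ reduces to the given path when its backtracking steps are cancelled. For $i=j+2$, the walk arises by inserting one step back and forth at some $u_m$, and exactly $j$ walks arise twice in this way.
\end{proof}

A bipartite graph is {\em semiregular of order $(s,t)$} if the vertices of one class, the {\em points}, have valency $t+1$, and those of the other class, the {\em lines}, have valency $s+1$. Let $\N$ be its point-line incidence matrix, and put
$$q=st,\qquad \X=\N\N^{\top}-(s+t)\I.$$
The largest eigenvalue of $\X$ is $q+1$. Note that the vertices and edges of a $k$-regular graph form such a bipartite graph, with $s=1$, $t=k-1$, and $\X=\A$.

\begin{lema}\label{trace}
Consider a semiregular bipartite graph of order $(s,t)$ with $n$ points and girth at least $2g$. Let $\X$ have distinct eigenvalues $q+1=\theta_0>\cdots>\theta_d$, with multiplicities $n\omega_0,\ldots,n\omega_d$. Then, as power series in $z$,
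$$\Phi(z):=\sum_{i=0}^d\frac{\omega_i}{1-\theta_iz+qz^2}=\frac1{(1-z)(1+sz)}+O(z^g).$$
\end{lema}

\begin{proof}
Let $\F_j$ count the non-backtracking walks of length $2j$ between points. Then $\F_0=\I$ and $\F_1=\X+(s-1)\I$. Extending a walk by two steps gives
\begin{equation}\label{rec}
\begin{aligned}
\F_1^2&=\F_2+(s-1)\F_1+s(t+1)\I,\\
\F_j\F_1&=\F_{j+1}+(s-1)\F_j+q\F_{j-1}\qquad(j\ge2).
\end{aligned}
\end{equation}
Thus $(\I-z\X+qz^2\I)\sum_j\F_jz^j=(1-z)(1+sz)\I$. Multiply by the inverse of the first factor and take traces, using that $\tr\F_j=0$ for $0<j<g$.
\end{proof}

\section{Lacunary polynomials and multiplicities}\label{poly}

We keep the assumptions of Lemma \ref{trace}, suppose that $q\ge2$, and write
$$r=2d+2-g,\qquad f_i=1-\theta_iz+qz^2,\qquad P=f_1\cdots f_d,\qquad Q=(t+1)(1-qz^2)P.$$
Note that $f_0=(1-z)(1-qz)$, and that $P$ and $\Phi$ have rational coefficients. When $r$ is small, $Q$ has a long gap, and its zeros are zeros of members of a pencil of small degree.

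\begin{lema}\label{pencil}
We have $r\ge1$, and the following hold:
\begin{itemize}
\item[$(i)$] $Q=T-z^gS$ for some $S,T\in\Q[z]$ of degree at most $r$.
\item[$(ii)$] There are $U,V\in\Q[z]$ of degree at most $2r+2$ such that every irreducible factor of $Q$ over $\Q$ divides a nonzero polynomial $V-\omega U$ with $\omega\in\Q$.
\end{itemize}
\end{lema}

\begin{proof}
$(i)$ Let $Y=f_0P\Phi=\sum_i\omega_i\prod_{j\ne i}f_j$. Both $P$ and $Y$ have degree $2d$ and satisfy $F(z)=(qz^2)^dF(1/(qz))$. By Lemma \ref{trace},
\begin{equation}\label{R1}
(1+sz)Y-(1-qz)P=z^gR
\end{equation}
for some $R\in\Q[z]$ of degree at most $r-1$. Since $P(1)=\prod_{i\ge1}(q+1-\theta_i)>0$ and $Y(1)=\omega_0P(1)>0$, we have $R(1)>0$, and so $r\ge1$. Replacing $z$ by $1/(qz)$ in \eqref{R1} and multiplying by $tz(qz^2)^d$ gives
\begin{equation}\label{R2}
(1+tz)Y+t(1-z)P=\widetilde R,
\end{equation}
where $\widetilde R=tq^{d-g}z^{r-1}R(1/(qz))$ is a polynomial of degree at most $r-1$. By \eqref{R2}, $\widetilde R(1)>0$. Now put $S=(1+tz)R$ and $T=(1+sz)\widetilde R$. Eliminating $Y$ from \eqref{R1} and \eqref{R2}, we find
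$$T-z^gS=\bigl[t(1-z)(1+sz)+(1+tz)(1-qz)\bigr]P=Q.$$

$(ii)$ Put
$$\Lambda=gST+z(S'T-ST'),\qquad U=f_0\Lambda,\qquad V=(t+1)(1-qz^2)^2R\widetilde R.$$
Then $U$ and $V$ have degree at most $2r+2$. Moreover $U(1)=0$, whereas $V(1)\ne0$ because $q\neq1$. Hence $V-\omega U\ne0$ for every $\omega$. The zeros of $1-qz^2$ are zeros of $V$.

Let $\zeta$ be a zero of $f_i$ with $i\ge1$, and let $P_i=P/f_i$. From $\zeta f_i'(\zeta)=q\zeta^2-1$ we obtain $\zeta Q'(\zeta)=-(t+1)(1-q\zeta^2)^2P_i(\zeta)$. Since $T(\zeta)=\zeta^gS(\zeta)$, it follows that
$$\Lambda(\zeta)=-\zeta Q'(\zeta)S(\zeta)=(t+1)(1-q\zeta^2)^2P_i(\zeta)S(\zeta).$$
Also, $Y(\zeta)=\omega_if_0(\zeta)P_i(\zeta)$, and $Y(\zeta)S(\zeta)=R(\zeta)\widetilde R(\zeta)$ by \eqref{R2}. Therefore $\omega_iU(\zeta)=V(\zeta)$, and $\omega_i$ is rational.
\end{proof}

The next result shows that properties $(i)$ and $(ii)$ together force $g=O(r)$. Lenstra \cite{len} gave general $p$-adic bounds for the number of zeros of small degree of a lacunary polynomial, but these are exponential in that degree. We obtain a linear bound by combining the pencil with the classical device of comparing $F(z)^2$ and $F(z^2)$.

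Let $e\in\{1,2\}$ and $K=\Q_2(2^{1/e})$. The ring of integers $\mathcal O$ of $K$ has residue field $\mathbb F_2$. We normalize the valuation on an algebraic closure of $K$ by $\val(2)=e$, so that $\val(K^*)=\mathbb Z$. A polynomial in $\mathcal O[z]$ is {\em primitive} if its reduction is nonzero.

\begin{propo}\label{adic}
Let $S,T\in\mathcal O[z]$ be primitive of degree at most $r$, let $g>r$, and let $Q=T-z^gS$. Let $L\subset K[z]$ be a subspace of dimension at most two, whose members have degree at most $\Delta$. If every zero of $Q$ is a zero of some nonzero member of $L$, then
$$g\le 6e\Delta+5r.$$
\end{propo}

\begin{proof}
Let $\tau$ range over the roots of unity of odd order. These represent the nonzero elements of the algebraic closure of $\mathbb F_2$. For nonzero $F\in K[z]$, let $\nu_\tau(F)$ be the number of zeros $\beta$ of $F$, counted with multiplicity, with $\val(\beta-\tau)>0$. For primitive $F$, this is the order at $\bar\tau$ of the reduction $\bar F$. If $\bar T$ has order $j$ at $0$, then $\sum_\tau\nu_\tau(Q)\ge g-j$ and $\sum_\tau\nu_\tau(T)\le r-j$. Thus
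\begin{equation}\label{count}
\sum_\tau\bigl(\nu_\tau(Q)-\nu_\tau(T)\bigr)\ge g-r.
\end{equation}

The module $L\cap\mathcal O[z]$ is free of rank at most two, so the primitive members of $L$ have at most three different reductions. Let $\mu_\tau$ be the largest order at $\bar\tau$ of these reductions. Then $\sum_\tau\mu_\tau\le3\Delta$. Next, let
$$\Psi=T(z)^2S(z^2)-T(z^2)S(z)^2,$$
and put $\psi_\tau=\nu_\tau(\Psi)$, or $\psi_\tau=0$ if $\Psi=0$. Then $\sum_\tau\psi_\tau\le4r$. By \eqref{count}, it now suffices to prove that, for every $\tau$,
\begin{equation}\label{claim}
\nu_\tau(Q)-\nu_\tau(T)\le 2e\mu_\tau+\psi_\tau.
\end{equation}

Fix $\tau$, and write $\nu=\nu_\tau(Q)$, $\nu'=\nu_\tau(T)$, and $\mu=\mu_\tau$. We may assume that $\nu-\nu'>2e\mu$. Let $\beta$ be a zero of $Q$ with $\val(\beta-\tau)>0$, and let $W=\sum_jW_j(z-\tau)^j$ be a primitive member of $L$ that vanishes at $\beta$. Its reduction has some order $m$ at $\bar\tau$, with $1\le m\le\mu$. Since $K(\tau)/K$ is unramified, $\val(W_j)\ge1$ for $j<m$, and $\val(W_m)=0$. If $\val(\beta-\tau)<1/m$, then the term with $j=m$ would be the only term of least valuation in $W(\beta)=0$, which is impossible. Hence
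\begin{equation}\label{depth}
\val(\beta-\tau)\ge1/\mu\quad\text{for all $\nu$ such zeros $\beta$.}
\end{equation}

For $\rho\ge0$ and $F=\sum_jF_j(z-\tau)^j$, let $v_\rho(F)=\min_j(\val(F_j)+j\rho)$. By Gauss's lemma, $v_\rho$ is a valuation on polynomials. Factoring $F$ gives
\begin{equation}\label{vrho}
v_\rho(F)=v_0(F)+\sum_\beta\min\{\val(\beta-\tau),\rho\},
\end{equation}
where the sum is over the $\nu_\tau(F)$ zeros with $\val(\beta-\tau)>0$, and $v_0(F)=0$ for primitive $F$. For $\rho\le e$, we also have
$$v_\rho(z^2-\beta)=\min\{\val(\tau^2-\beta),\,e+\rho,\,2\rho\}=\min\{\val(\tau^2-\beta),\,2\rho\}.$$
The Frobenius automorphism of $K(\tau)/K$ maps $\tau$ to $\tau^2$. Any extension of it to the algebraic closure preserves $\val$ and permutes the zeros of a polynomial $F\in K[z]$. Consequently,
\begin{equation}\label{frob}
v_\rho(F(z^2))=v_{2\rho}(F)\qquad(F\in K[z],\ 0\le\rho\le e).
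\end{equation}

Now let $\rho$ lie in the nonempty interval $e/(\nu-\nu')<\rho<1/(2\mu)$. By \eqref{depth}, \eqref{vrho}, and \eqref{frob},
$$v_\rho(Q)=\nu\rho,\qquad v_\rho(Q(z^2))=2\nu\rho,\qquad v_\rho(T)\le\nu'\rho,\qquad v_{2\rho}(S)\le2v_\rho(S).$$
From $z^gS=T-Q$ we obtain the identity
$$\Psi=2T(z)Q(z)S(z^2)-Q(z)^2S(z^2)-Q(z^2)S(z)^2.$$
The last two terms have valuation at least $2\nu\rho+v_{2\rho}(S)$. The first has strictly smaller valuation, because $e+v_\rho(T)\le e+\nu'\rho<\nu\rho$. Hence $\Psi\ne0$, and
$$v_\rho(\Psi)=e+\nu\rho+v_\rho(T)+v_{2\rho}(S)$$
throughout the interval. As a function of $\rho$, the right side has slope at least $\nu$. By \eqref{vrho}, the left side has slope at most $\psi_\tau$. So $\nu\le\psi_\tau$, which proves \eqref{claim}.
\end{proof}

\begin{propo}\label{bound}
Consider a semiregular bipartite graph of order $(s,t)$, with $st\ge2$ and girth at least $2g$, such that $\N\N^\top$ has $d+1$ distinct eigenvalues. Then $g\le(29d+41)/15$. If the exponent of $2$ in $st$ is even, then $g\le(17d+23)/9$.
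\end{propo}

\begin{proof}
Let $b$ be the exponent of $2$ in $q=st$. Take $e=1$ if $b$ is even and $e=2$ otherwise, so that $\lambda=2^{b/2}\in K$. We claim that
\begin{equation}\label{gr}
g\le6e(2r+2)+5r.
\end{equation}
This is clear if $g\le r$, so let $g>r$. Since $(qz^2)^{d+1}Q(1/(qz))=-Q(z)$, the coefficients of $Q$ satisfy $Q_{2d+2-j}=-q^{d+1-j}Q_j$. So the coefficients of $z^j$ and $z^{2d+2-j}$ in $Q(z/\lambda)$ have equal valuations. The map $j\mapsto 2d+2-j$ interchanges the ranges $0,\ldots,r$ and $g,\ldots,g+r$. By Lemma \ref{pencil}$(i)$, a scalar multiple of $Q(z/\lambda)$ therefore has the form required in Proposition \ref{adic}. By Lemma \ref{pencil}$(ii)$, we may take for $L$ the span of $U(z/\lambda)$ and $V(z/\lambda)$, with $\Delta=2r+2$. This proves \eqref{gr}.

Substituting $r=2d+2-g$ gives $30g\le58d+82$ for $e=2$, and the stronger inequality $18g\le34d+46$ for $e=1$.
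\end{proof}

\section{New characterizations of distance-regular graphs}\label{main}

\subsection{A lower threshold for the girth}

Our first main result is now a direct consequence.

\begin{theo}\label{linear}
Let $G$ be a graph with $d+1$ distinct eigenvalues and finite girth $g$. Then $G$ is a cycle, and hence distance-regular, in each of the following cases:
\begin{itemize}
\item[$(i)$] $G$ is regular and $g>(29d+41)/15$,
\item[$(ii)$] $G$ is regular of even valency and $g>(17d+23)/9$,
\item[$(iii)$] $G$ is semiregular bipartite and $g>(29d+82)/15$.
\end{itemize}
\end{theo}

\begin{proof}
Suppose that $G$ is not a cycle. If $G$ is $k$-regular, then $k\ge3$. Its vertex-edge incidence graph has order $(1,k-1)$, girth $2g$, and $\X=\A$. So Proposition \ref{bound} contradicts $(i)$ and $(ii)$. In case $(iii)$, we have $st\ge2$. The eigenvalues of $\N\N^\top$ are squares of nonnegative eigenvalues of $G$, so at most $d/2+1$ of them are distinct. Proposition \ref{bound}, applied to $G$ itself, gives $g/2\le(29d/2+41)/15$, again a contradiction.
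\end{proof}

In particular, a regular graph with $g\ge2d-2$ and $d\ge72$ is distance-regular, whether or not it is bipartite. For such $d$, this answers the question raised after \cite[Proposition 4.13]{adf}, which concerns graphs with $g\ge2d-2$ whose preintersection numbers satisfy $\alpha_{d-1}=\gamma_d$.

Proposition \ref{bound} also applies to graphs with triangles. The {\em head} $h$ of a distance-regular graph is the largest integer such that $(c_i,a_i,b_i)=(c_1,a_1,b_1)$ for $i=1,\ldots,h$. For each fixed valency at least three, the head is bounded by the theorem of Bang, Dubickas, Koolen, and Moulton \cite{bdkm}. The following bound does not involve the valency.

\begin{coro}
A distance-regular graph with valency at least three and diameter $d$ has head $h\le(29d+11)/30$.
\end{coro}

\begin{proof}
We may assume that $h\ge2$, so that $c_2=1$. Then the vertices and maximal cliques form a semiregular bipartite graph of order $(s,t)$, with $s=a_1+1$, $st=b_1\ge2$, and $\N\N^\top=\A+(t+1)\I$. Comparing \eqref{rec} with the recurrence for the distance matrices $\A_j$ shows that $\F_j=\A_j$ for $j\le h$, and $\F_{h+1}=c_{h+1}\A_{h+1}$.

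A cycle of length $2j\le4h+2$ in the bipartite graph would give two different non-backtracking walks between the same two points, of lengths $2\lfloor j/2\rfloor\le2h$ and $2\lceil j/2\rceil\le2h+2$. The formulas for $\F_j$ exclude this. So Proposition \ref{bound} applies with $g=2h+2$.
\end{proof}

\subsection{The girth theorem without regularity}

Recall that the incidence graph of a generalized $d$-gon of order $(s,t)$ is a semiregular bipartite graph of order $(s,t)$ with diameter $d$ and girth $2d$. It is distance-biregular and has $d+1$ distinct eigenvalues. By Feit and Higman \cite{fh}, $d\in\{2,3,4,6,8,12\}$ unless $s=t=1$.

\begin{theo}\label{noreg}
Let $G$ be a graph with $d+1$ distinct eigenvalues, where $d\ge4$, and with finite girth $g\ge2d-1$. Then one of the following holds:
\begin{itemize}
\item[$(i)$] $G$ is distance-regular,
\item[$(ii)$] $G$ is the incidence graph of a generalized $d$-gon of order $(s,t)$ with $s\ne t$, and $d\in\{4,6,8,12\}$.
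\end{itemize}
\end{theo}

\begin{proof}
By Theorem \ref{known}, we may assume that $G$ is not regular. Then $G$ properly contains a cycle, so $\lambda_0>2$. Put $\ell=d-2\ge2$. Since $g\ge2\ell+3$, every path of length at most $\ell+1$ is the unique shortest path between its ends. Write $H(x)=x^d+\eta x^{d-1}+\cdots$. Then $\eta$ is an algebraic integer, and $\lambda_0-\eta=\sum_{i=0}^d\lambda_i$ is an integer.

Along a walk $u_0u_1\ldots$, we write $w_i=w(u_i)$ and $k_i=k(u_i)$. By \eqref{perron} and Lemma \ref{walks}, there are constants $C_1,C_2$ such that paths of lengths $\ell-1$, $\ell$, and $\ell+1$ satisfy, respectively,
\begin{align}
w_0w_{\ell-1}&=\eta(k_0+\cdots+k_{\ell-1})+C_1,\label{e1}\\
w_0w_\ell&=k_0+\cdots+k_\ell+C_2,\label{e2}\\
w_0w_{\ell+1}&=\eta+a,\qquad\text{where } a=(\A^d)_{u_0u_{\ell+1}}.\label{e3}
\end{align}
Here $a$ is the number of neighbors of $u_{\ell+1}$ at distance $\ell+1$ from $u_0$. By symmetry, $0\le a\le\min\{k_0,k_{\ell+1}\}-1$. Moreover, $a=0$ if $g\ge2d$, and $a\ge1$ if the path lies on a cycle of length $2d-1$.

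Subtracting \eqref{e1} from $\eta$ times \eqref{e2}, we find a constant $C_3$ such that every path of length $\ell$ satisfies
\begin{equation}\label{e4}
w_0(\eta w_\ell-w_{\ell-1})=\eta k_\ell+C_3.
\end{equation}
Call a vertex $v$ {\em special} if $\eta k(v)+C_3=0$. By \eqref{e4}:
\begin{itemize}
\item[$(*)$] If a path of length $\ell$ ends with $x,v$, then $v$ is special if and only if $w(x)=\eta w(v)$.
\end{itemize}
Call a vertex {\em balanced} if all its neighbors have the same weight. We will show that every vertex is balanced.

\medskip\noindent{\em Step 1: $G$ has no leaves.}
Let $u$ be a leaf with neighbor $x$. As the diameter is at most $d$, all vertices are within distance $\ell+1$ of $x$. An edge $yy'$ outside a breadth-first search tree rooted at $x$ closes a cycle $C$ of length at most $2\ell+3$. By the girth condition, $C$ passes through $x$, and both $y$ and $y'$ are at distance $\ell+1$ from $x$.

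By \eqref{e3}, the vertices at distance $\ell+1$ from $u$ have weight $\eta/w(u)$. Those at distance $\ell+2=d$ are joined to $u$ by a unique shortest path, so they have weight $1/w(u)$ by \eqref{perron}. Applying $(*)$ to the neighbor of $y$ on $C$ other than $y'$, we see that $y$ is special. Applying it to $y'$ then gives $\eta=1$. So all neighbors of $y$ have weight $w(y)$, and $k(y)=\lambda_0$. Going around $C$ with $(*)$, we find that $x$ is special, and hence $k(x)=\lambda_0$.

We have seen that the neighbor of any leaf lies on a cycle. Deleting all leaves therefore gives a graph of minimum valency at least two. Hence $(*)$ applies to every neighbor of $x$ that is not a leaf, and these neighbors have weight $w(x)$. Leaves adjacent to $x$ have the smaller weight $w(x)/\lambda_0$. This gives $\lambda_0w(x)<k(x)w(x)$, a contradiction.

From now on, every edge extends in both directions to arbitrarily long non-backtracking walks. In particular, $(*)$ applies to every pair of adjacent vertices $x,v$.

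\medskip\noindent{\em Step 2: If special vertices exist, then they have a common valency $k^*$, no two of them are adjacent, $\eta\ge2$, and $\lambda_0=\eta k^*$.}
All neighbors of a special vertex $v$ have weight $\eta w(v)$. So $\eta>0$, the valency $k^*=-C_3/\eta\ge 2$ does not depend on $v$, and $\lambda_0=\eta k^*$. Then $\eta(k^*-1)=\lambda_0-\eta$ is an integer. Thus the algebraic integer $\eta$ is rational, and hence a positive integer. If $\eta=1$, then by $(*)$ all neighbors of a special vertex are special, and $G$ is regular. So $\eta\ge2$. Two adjacent special vertices would give $\eta^2=1$.

\medskip\noindent{\em Step 3: Every vertex of valency at least three is balanced.}
Suppose that $k(x)\ge3$ and that $x$ has neighbors $u,u'$ with $w(u)\ne w(u')$. Take any path $x=u_1,u_2,\ldots,u_\ell=v$ with $u_2\ne u,u'$. Comparing \eqref{e4} for $u_0=u$ and $u_0=u'$ shows that $v$ is special. By \eqref{e2},
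\begin{equation}\label{e5}
\bigl(w(u)-w(u')\bigr)w(v)=k(u)-k(u').
\end{equation}
By \eqref{e3} and Step 2, every neighbor $p\ne x$ of $u$ or $u'$ satisfies
\begin{equation}\label{e6}
w(p)w(v)\le\eta+k^*-1<\eta k^*=\lambda_0.
\end{equation}

Suppose first that $\ell\ge3$. The vertex $u_{\ell-1}$ is not special. Applying \eqref{e4} to the paths $p,u,u_1,\ldots,u_{\ell-1}$ and $p,u',u_1,\ldots,u_{\ell-1}$, we see that all the vertices $p$ have the same weight $W$. The eigenvalue equations at $u$ and $u'$ give $\lambda_0(w(u)-w(u'))=(k(u)-k(u'))W$. With \eqref{e5}, this yields $Ww(v)=\lambda_0$, contradicting \eqref{e6}.

Now let $\ell=2$, so that $v$ is adjacent to $x$. We may assume that $w(u)\ne w(v)$. Repeating the first argument of this step with $u,v$ in place of $u,u'$ shows that all neighbors of $x$ other than $u$ are special. They all have weight $w(v)=w(x)/\eta$. Put $\xi=w(v)^2$ and $\kappa=k^*-\xi$. Then \eqref{e5} reads $w(u)w(v)=k(u)-\kappa$. Moreover, $\xi\ge1$, because \eqref{e3} for a path starting with $v,x,u'$ gives $\eta\xi\ge\eta$.

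Equation \eqref{e4} for a path ending with $v,x$ gives $k(x)=k^*+(\eta^2-1)\xi$. The eigenvalue equation at $x$, multiplied by $w(v)$, is $\eta^2k^*\xi=(k(x)-1)\xi+k(u)-\kappa$. Together these give
\begin{equation}\label{e7}
k(u)-k^*=(\eta^2-1)\xi\kappa.
\end{equation}
The eigenvalue equation at $u$, multiplied by $w(v)$ and combined with \eqref{e6}, gives
$$\eta k^*(k(u)-\kappa)\le\eta\xi+(k(u)-1)(\eta+k^*-1).$$
After substituting $\xi=k^*-\kappa$ and dividing by $k^*-1$, this becomes $(\eta-1)(k(u)-1)\le\eta\kappa$. Hence $0<k(u)-1\le2\kappa$. But then \eqref{e7} gives $k(u)-1\ge3\kappa$, a contradiction.

\medskip\noindent{\em Step 4: If $g\ge2d$, then every vertex is balanced.}
By \eqref{e3}, we have $w_iw_{i+\ell+1}=\eta$ along any non-backtracking walk $(u_i)_{i\in\mathbb Z}$. Suppose that $w_{-1}\ne w_1$. Then also $w_\ell\ne w_{\ell+2}$, so $u_0$ and $u_{\ell+1}$ have valency two by Step 3. Their eigenvalue equations are
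$$\lambda_0w_0=w_{-1}+w_1,\qquad \frac{\lambda_0}{w_0}=\frac1{w_{-1}}+\frac1{w_1}.$$
Hence $w_0^2=w_{-1}w_1$. Reversing the walk if necessary, we have $\sigma=w_1/w_0<1$ and $\lambda_0=\sigma+1/\sigma$. Since $w_{i+1}\le\lambda_0w_i-w_{i-1}$, induction gives $w_{i+1}\le\sigma w_i$ for all $i\ge0$. This is impossible in a finite graph.

\medskip\noindent{\em Step 5: If $g=2d-1$, then every vertex is balanced.}
By Step 3, it suffices to show that there are no vertices of valency two. By the same step, every non-backtracking walk satisfies
$$\lambda_0w_i=w_{i-1}+(k_i-1)w_{i+1}.$$
This equation determines $w_{i+1}$ from the preceding terms, and \eqref{e2} then determines $k_{i+1}$. So the sequence of pairs $(w_i,k_i)$ is determined by its first $\ell$ terms.

Let $x$ have valency at least three. Any two non-backtracking walks starting at $x$ can be preceded by a common path of length $\ell-1$, arriving through a third neighbor. They therefore have the same sequence of valencies, and they reach the next vertex of valency at least three after the same number $m$ of steps. By connectivity, $m$ does not depend on $x$. It follows that $m$ divides the length of every cycle, and in particular $m$ divides $2\ell+3$.

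Suppose that $m>1$, and let $C$ be a cycle of length $2\ell+3$. Since $m$ does not divide $\ell+1$, every path of length $\ell+1$ on $C$ has an end of valency two. So $a=1$ in \eqref{e3}, and $w_iw_{i+\ell+1}=\eta+1$ along $C$. Then $w_i=w_{i+2\ell+2}=w_{i-1}$, so the weights on $C$ are all equal. At a vertex of $C$ of valency two, this gives $\lambda_0=2$, a contradiction. Hence $m=1$, as required.

\medskip
Since every vertex is balanced, the ends of any walk of even length have equal weights. As $G$ is not regular, $\w$ is not constant. So $G$ is bipartite, and $\w$ is constant on each class. By the eigenvalue equation, $G$ is semiregular of some order $(s,t)$ with $s\ne t$. Its girth is even, hence at least $2d$, and its diameter is at most $d$. So the girth is $2d$ and the diameter is $d$, and $(ii)$ follows from \cite{fh}.
\end{proof}

Combining Theorems \ref{linear} and \ref{noreg} gives a bound with no regularity assumption.

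\begin{coro}
A graph with $d+1$ distinct eigenvalues and finite girth $g\ge2d-1$ is a cycle or has $d\le56$. \hfill$\Box$
\end{coro}

\subsection{Examples and remaining cases}

None of the hypotheses of Theorem \ref{noreg} can be dropped. Paths show that the girth must be finite. The Petersen graph with one vertex deleted has spectrum $\{(1+\sqrt3)^1,1^4,(1-\sqrt3)^1,-2^3\}$ and girth $5$, so the theorem fails for $d=3$.

For the bound on the girth, let $m\ge3$ be odd, and attach a leaf to every second vertex of a cycle of length $2m$. Take the $m$ vertices of valency three as points. Then $\N\N^\top-3\I$ is the adjacency matrix of an $m$-cycle, so $\N\N^\top$ has $(m+1)/2$ distinct eigenvalues, all positive. The graph also has eigenvalue $0$, because its two classes differ in size. Hence $d=m+1$ and $g=2m=2d-2$, and the graph is neither regular nor semiregular. Thus the bound $2d-1$ in Theorem \ref{noreg} is best possible for every even $d\ge4$. The same graphs show that regularity cannot be omitted from Theorem \ref{known}$(ii)$ or from Theorem \ref{linear}.

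In contrast, we do not claim that the coefficient $29/15$ is optimal, and we do not know whether $g=o(d)$ for regular graphs of valency at least three. We also leave open whether a bound $g\le(2-\varepsilon)d+O(1)$ holds for all graphs with more than one cycle, and whether every regular graph with $g=2d-2$ and $4\le d\le71$ is distance-regular.

\end{document}
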